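\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\F{\mathbb F}\def\I{\mathbb I}
\def\Ac{\mathcal A}\def\Bc{\mathcal B}\def\Cc{\mathcal C}\def\Fc{\mathcal F}\def\Gc{\mathcal G}
\def\Hc{\mathcal H}\def\Ic{\mathcal I}\def\Nc{\mathcal N}\def\Pc{\mathcal P}\def\Sc{\mathcal S}
\def\tr{^{\intercal}}\def\eps{\varepsilon}\def\bd{\mathbf d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Linear quadratic control of conditional McKean--Vlasov equations with random coefficients: the sharp $L^p$ theory under uniform convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
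\maketitle

\begin{abstract}
We study linear quadratic control of a conditional McKean--Vlasov equation with bounded random coefficients and weights of arbitrary sign, assuming only that the cost is uniformly convex. We prove that the problem is well posed in $L^p$ whenever $|1/p-1/2|<1/(2k)$. Here $k^2=1+\omega/\kappa$, where $\omega$ measures the oscillation of the value function and $\kappa$ is the modulus of convexity with respect to the controlled volatility. The coefficients may depend on both noises. When they depend on the common noise only, we solve Pham's system of backward equations with $L^p$ data and obtain the optimal feedback, for both classes of controls. For every $k>1$ the range is optimal, and both endpoints fail. The main tool is a commutator inequality for weighted martingale transforms.
\end{abstract}

\section{Introduction and problem formulation}

Let $W,W^0$ be independent real Brownian motions, and let $\Gc$ be an atomless $\sigma$-algebra independent of them. We denote by $\F$ the augmented filtration generated by $\Gc,W,W^0$, and by $\F^0$ the one generated by $W^0$. For a state or a control we write $\bar X_t=\E[X_t|\Fc^0_T]$ and $\hat X=X-\bar X$. The state takes values in $\R^d$ and solves
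\begin{equation}\label{state}
\begin{aligned}
dX_t={}&(b^0_t+B_tX_t+\bar B_t\bar X_t+C_t\alpha_t)\,dt+(\gamma_t+D_tX_t+\bar D_t\bar X_t+F_t\alpha_t)\,dW_t\\
&+(\gamma^0_t+D^0_tX_t+\bar D^0_t\bar X_t+F^0_t\alpha_t)\,dW^0_t,\qquad X_0=\xi_0 .
\end{aligned}
\end{equation}
The realized cost of an $\R^m$-valued control $\alpha$ is
\[
\Cc(\alpha)=\int_0^T\big(X\tr QX+\bar X\tr\bar Q\bar X+2X\tr S\alpha+\alpha\tr N\alpha+M\tr X\big)dt+X_T\tr PX_T+\bar X_T\tr\bar P\bar X_T+L\tr X_T ,
\]
and one minimizes $J(\alpha)=\E\,\Cc(\alpha)$. We call $\bd=(\xi_0,b^0,\gamma,\gamma^0,M,L)$ the \emph{data}. The other quantities are the \emph{coefficients}. They are bounded and $\F$-progressive ($\Fc_T$-measurable for $P,\bar P$), and $Q,\bar Q,N,P,\bar P$ are symmetric. A bar on a coefficient is part of its name.

We consider two classes of controls. In \emph{class 1} they are $\F^0$-progressive. In \emph{class 2} they are $\F$-progressive, which includes the outcomes of the semi closed-loop strategies of \cite{Ph}. We speak of the \emph{common noise case} when $S=0$ and all coefficients and data, except $\xi_0$, are adapted to $\F^0$.

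Pham \cite{Ph} treats the common noise case with square integrable data. His main result, Theorem 3.1, concerns class 1. It states that, under sign and nondegeneracy conditions (H1)--(H2), a decoupled system of backward equations for four processes $(K,\Lambda,Y,\chi)$ is solvable and gives the optimal control. In class 2 he solves the equation for $K$ in three special cases.

Later work has relaxed the structural hypotheses. For problems without mean field, Sun, Xiong and Yong \cite{SXY} replaced the sign conditions of Tang \cite{Ta} by uniform convexity. The splitting into conditional mean and fluctuation is developed in \cite{MWY,HFG}. Coefficients depending on the idiosyncratic noise are studied by Xiong and Xu \cite{XX} and by Wei and Yong \cite{WY}. These works solve the control problem in $L^2$.

Less is known about other exponents. The equation for $Y$ is linear, but its coefficients contain the martingale integrand of $\Lambda$, which is only of BMO type. For systems this does not guarantee solvability \cite{JZ}. What matters is a reverse H\"older inequality for the associated flow \cite{DT,Ja}; see \cite{HSX,CL} for such equations in linear quadratic control. For coupled forward-backward equations, Yong \cite{Yo} asked when $L^2$ solutions belong to $L^p$. Meng and Yang \cite{MY} give a positive answer when the forward volatility depends weakly on the martingale integrand, and \cite{MWZZ} contains $L^p$ estimates in dimension one.

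In this paper we determine the optimal range of exponents under uniform convexity alone. To each uniformly convex problem we attach a constant $k\ge1$, defined in \eqref{defk}, and we prove three results.
\begin{itemize}
\item In both classes, with coefficients depending on both noises, data in $L^p$ give a unique optimal control in $L^p$ whenever
\begin{equation}\label{range}
\frac{2k}{k+1}<p<\frac{2k}{k-1}
\end{equation}
(Theorem \ref{thm1}). The upper bound is $\infty$ if $k=1$. The range does not depend on the dimensions.
\item In the common noise case, Pham's system is solvable in both classes. The equation for $Y$ is well posed in $L^p$ for all $p$ above the lower exponent, and the feedback is optimal between the two exponents (Theorem \ref{thm2}).
\item For each $k>1$, a scalar problem satisfying (H1)--(H2) shows that no exponent outside \eqref{range} can be added (Theorem \ref{thm3}).
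\end{itemize}
The solvability of the two Riccati equations, including the general equation for $K$ left open in \cite{Ph}, follows from \cite{SXY} and the splitting, and we do not claim it as new. Our contribution is the $L^p$ theory with its sharp range. The range is optimal among all problems with a given $k$; an individual problem may have a larger one.

The exponents in \eqref{range} are those of Astala's theorem for planar quasiconformal maps \cite{As}, whose links with martingale inequalities are discussed in \cite{BO}. The usual martingale tool, Burkholder's inequality \cite{Bu}, requires a pointwise subordination. Uniform convexity is an integrated condition and gives no such information. We argue instead as in a Caccioppoli inequality: we test the optimality condition with a weighted control, which eliminates the indefinite matrix $N$. What remains is a commutator, estimated in Lemma \ref{comm}. The weights are martingale versions of those of Coifman and Rochberg \cite{CR}, and the passage to $L^p$ follows the extrapolation idea of Rubio de Francia \cite{RF}. The counterexample adapts the staircase laminates of Faraco \cite{Fa}.

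Section 2 defines $k$ and proves the martingale inequalities. Section 3 contains the two positive results. Section 4 gives the counterexample and an application to the variance of the cost.

\medskip\noindent{\bf Notations.} Throughout, $1<p<\infty$ and $p'=p/(p-1)$. The space $\Sc^p$ consists of continuous adapted processes with $\sup_t|X_t|\in L^p$. The space $\Hc^p$ consists of progressive processes with $\|\phi\|_p:=\|(\int|\phi|^2dt)^{1/2}\|_{L^p}<\infty$, and $\Ac^p\subset\Hc^p$ is the subspace of controls of the class under consideration. The dual of $\Ac^p$ is $\Ac^{p'}$, with an equivalent norm. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and the pairing in $L^2(\Omega)$ or $\Hc^2$, and $\|\cdot\|$ also for operator norms. Data are \emph{of order $p$} if $\xi_0\in L^p(\Gc)$, $L\in L^p(\Fc_T)$ and $b^0,\gamma,\gamma^0,M\in\Hc^p$; the sum of their norms is $\|\bd\|_p$. A progressive process $\vartheta$ is in bmo if $\E[\int_\tau^T|\vartheta|^2dt|\Fc_\tau]$ is bounded uniformly over stopping times $\tau$. In that case (see \cite{DT})
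\begin{equation}\label{bmo}
\|\vartheta X\|_p\le c\|X\|_{\Sc^p},\qquad \Big\|\int_0^T|\vartheta||\phi|\,dt\Big\|_{L^p}\le c\|\phi\|_p .
\end{equation}
The constant $c$ may change from line to line. It never depends on the data or on the weight $w$ introduced below.

\section{Preliminaries}

Equation \eqref{state} is called homogeneous when $b^0=\gamma=\gamma^0=0$. Let $\Pc_T$ be the self-adjoint operator on $L^2(\Fc_T;\R^d)$ with $\ip{\Pc_T\xi}\xi=\E[\xi\tr P\xi+\bar\xi\tr\bar P\bar\xi]$. For $t=T$, and later for all $t$, put
\[
\Bc_{s,t}(X,\alpha;X',\alpha')=\E\int_s^t\big(X\tr QX'+\bar X\tr\bar Q\bar X'+X\tr S\alpha'+X'{}\tr S\alpha+\alpha\tr N\alpha'\big)d\tau+\ip{\Pc_tX_t}{X_t'} .
\]
Let $X^\alpha$ solve the homogeneous equation with $X^\alpha_s=0$, and set $J_{s,t}(\alpha)=\Bc_{s,t}(X^\alpha,\alpha;X^\alpha,\alpha)$. Our only assumption is the following.

\medskip\noindent{\bf (UC)}\quad There is $\delta>0$ such that $J_{0,T}(\alpha)\ge\delta\|\alpha\|^2$ for all $\alpha\in\Ac^2$.
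\medskip

\begin{Remark}
In the common noise case, (H1) of \cite{Ph} says that $Q,Q+\bar Q,P,P+\bar P,N$ are nonnegative. It gives $J_{0,T}(\alpha)\ge\ip{N\alpha}\alpha+\E[\hat X_T\tr P\hat X_T]$. Thus (UC) holds if $N$ is uniformly positive, which is (H2)(i).

It also holds if $P$ and $F\tr F$ are uniformly positive, which is how we read (H2)(ii). Indeed, let $\sigma=DX+\bar D\bar X+F\alpha$. Then $\hat\alpha=(F\tr F)^{-1}F\tr(\hat\sigma-D\hat X)$, so $\hat X$ solves a Lipschitz backward equation whose integrand against $W$ is $\sigma$. Hence $\|\sigma\|\le c\|\hat X_T\|$, and Gronwall's lemma gives $\|\alpha\|\le c\|\sigma\|$.

Positivity of $Q$ cannot replace that of $P$ here. If $N$, $P$ and $F^0$ vanish, the matrix $\Gamma$ of \cite{Ph} tends to $0$ at time $T$, so its inverse is unbounded.
\end{Remark}

The standard estimate $\|X\|_{\Sc^p}\le c(\|\bd\|_p+\|\alpha\|_p)$ holds for \eqref{state}. Hence the formula $\ip{\Nc\alpha}\beta=\Bc_{0,T}(X^\alpha,\alpha;X^\beta,\beta)$ defines a bounded operator $\Nc$ on every $\Ac^p$. Its adjoint is $\Nc$ acting on $\Ac^{p'}$. Condition (UC) says exactly that $\Nc$ is nonnegative and invertible on $\Ac^2$.

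For $p<2$ the cost need not be integrable. We call $\alpha\in\Ac^p$ \emph{optimal} if $\E[\Cc(\alpha+\beta)-\Cc(\alpha)]\ge0$ for every bounded control $\beta$. For data of order $p$ this expectation is well defined and equals $2\ip{\Nc\alpha-r}\beta+\ip{\Nc\beta}\beta$, where $r\in\Ac^p$ is linear in $\bd$ and $\|r\|_p\le c\|\bd\|_p$. Under (UC), therefore,
\begin{equation}\label{foc}
\alpha\text{ is optimal}\iff\Nc\alpha=r .
\end{equation}
For $p\ge2$ this means that $\alpha$ minimizes $J$ over $\Ac^2$.

We assume (UC) from now on. Extending controls by zero gives $J_{s,T}(\alpha)\ge\delta\|\alpha\|^2$. So the homogeneous problem started from $\xi\in L^2(\Fc_s)$, with cost $\Bc_{s,T}(X,\alpha;X,\alpha)$, has a unique minimizer $\alpha^{s,\xi}$. It is linear in $\xi$ and $\|\alpha^{s,\xi}\|\le c\|\xi\|$. The value is $\ip{\Pc_s\xi}\xi$, where the operators $\Pc_s$ are self-adjoint and uniformly bounded. This defines $\Bc_{s,t}$ and $J_{s,t}$ for all $s\le t$. Continuing a control optimally after $t$ shows that
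\begin{equation}\label{coer}
J_{s,t}(\alpha)\ge\delta\|\alpha\|^2 .
\end{equation}
Write $\mu^\alpha_t=\int_s^t(F\alpha\,dW+F^0\alpha\,dW^0)$, and define
\begin{equation}\label{defk}
\begin{gathered}
\kappa=\lim_{h\downarrow0}\ \inf\big\{J_{s,t}(\alpha):\ t-s\le h,\ \|\mu_t^\alpha\|=1\big\},\qquad
\omega=\sup_t\ \inf_{H}\ 2\|\Pc_t-H\|,\\
k=\sqrt{1+\omega/\kappa}.
\end{gathered}
\end{equation}
Here $H$ ranges over deterministic symmetric $d\times d$ matrices. By \eqref{coer}, $\kappa\in(0,\infty]$. If $\lambda_-\le\Pc_t\le\lambda_+$ for all $t$, then $\omega\le\lambda_+-\lambda_-$.

A problem is called \emph{local} if its barred coefficients vanish and all adapted controls are allowed. We also use local problems in which $W$ and $\Gc$ are absent, so that $\F=\F^0$. Let $\I=(\Ic_t)$ denote $\F$ for a local problem, and $\F^0$ otherwise. Multiplication by a bounded $\Ic_t$-measurable scalar $g$ commutes with the homogeneous equation after time $t$, and is symmetric for $\Bc_{t,T}$. The first order condition then gives
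\begin{equation}\label{loc}
\alpha^{t,g\xi}=g\,\alpha^{t,\xi},\qquad \Pc_t(g\xi)=g\,\Pc_t\xi .
\end{equation}

In class 2, deleting the barred coefficients gives a local problem. We mark its objects by $\circ$ and write $x$ for its states. Let $z[\phi]$ be the solution, starting from $0$, of
\[
dz=(Bz+\bar B\phi)\,dt+(Dz+\bar D\phi)\,dW+(D^0z+\bar D^0\phi)\,dW^0 .
\]
Homogeneous states with the same control and initial value are related by $X=x+z[\bar X]$.

\begin{Lemma}\label{local}
In class 2, the associated local problem satisfies {\rm(UC)}, and $k^\circ\le k$.
\end{Lemma}
\begin{proof}
Let $\eps_n$ be independent $\Gc$-measurable symmetric signs. Then $\E[\eps_n\phi|\Fc_T^0]\to0$ in $L^2$ for every $\phi\in L^2(\Fc_T)$. This is clear for the product of a $\Gc$-measurable variable and a Brownian one, and it follows in general by density. The same holds in $\Hc^2$.

Let $(x,\alpha)$ be a pair for the local equation started from $(s,\xi)$. Let $X^n$ be the state of the full homogeneous equation started from $(s,\eps_n\xi)$ with control $\eps_n\alpha$. Then $X^n-\eps_nx\to0$ in $\Sc^2$, and the conditional means of $X^n$ and $X^n_T$ tend to $0$. So the full cost of $\eps_n\alpha$ tends to the local cost of $\alpha$. This proves (UC) for the local problem.

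Now take $(x,\alpha)$ optimal for the local problem. Define $\psi\in\Hc^2$ by $\ip\psi\phi=\Bc^\circ_{s,T}(x,\alpha;z[\phi],0)$. Uniformly over $\|\beta\|\le1$,
\[
\Bc_{s,T}(X^n,\eps_n\alpha;X^\beta,\beta)=\Bc^\circ_{s,T}(x,\alpha;\eps_nx^\beta,\eps_n\beta)+\ip{\eps_n\psi}{\bar X^\beta}+o(1)=o(1).
\]
Indeed, the first term vanishes by optimality, and the second involves only the conditional mean of $\eps_n\psi$. By (UC), the cost of $\eps_n\alpha$ is within $o(1)$ of the minimum. Hence $\ip{\Pc_s\eps_n\xi}{\eps_n\xi}\to\ip{\Pc^\circ_s\xi}\xi$, which gives $\omega^\circ\le\omega$. It also gives $J_{s,t}(\eps_n\alpha)\to J^\circ_{s,t}(\alpha)$ for every $\alpha$, so $\kappa^\circ\ge\kappa$.
\end{proof}

Let $0<\theta<1/2$. A \emph{$\theta$-weight} is a process $w_t=(\ell^*_t)^\theta$, where $\ell$ is a continuous $\I$-martingale, bounded above and bounded away from $0$, and $\ell^*_t=\sup_{s\le t}\ell_s$. Doob's inequality $\P(\ell_t^*>\lambda\ell_s^*|\Fc_s)\le1/\lambda$ gives
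\begin{equation}\label{A1}
\E[w_t^2|\Fc_s]\le\frac{w_s^2}{1-2\theta}\quad(s\le t),\qquad
\|w\phi\|^2\le\E\Big[w_T^2\int_0^T|\phi|^2dt\Big]\le\frac{\|w\phi\|^2}{1-2\theta}.
\end{equation}
The next lemma is the source of the sharp exponent.

\begin{Lemma}\label{comm}
Let $w$ be a $\theta$-weight. Let $\mu$ be a continuous square integrable $\R^d$-valued $\F$-martingale with $\mu_0=0$, and put $\mu^{(j)}=\int_0^\cdot w^jd\mu$.
\begin{itemize}
\item[(i)] If $G$ is a bounded self-adjoint operator on $L^2(\Fc_t;\R^d)$ that commutes with multiplication by bounded $\Ic_t$-measurable scalars, then
\[
\big|\ip{G\mu_t^{(1)}}{\mu_t^{(1)}}-\ip{G\mu_t}{\mu_t^{(2)}}\big|\le\frac{8\theta^2}{1-4\theta^2}\,\|G\|\,\|\mu_t^{(1)}\|^2 .
\]
\item[(ii)] $\|w_t\mu_t\|\le c\|\mu^{(1)}_t\|$ and $\|\mu_t/w_t\|\le\|\mu_t^{(-1)}\|$, where $c$ depends only on $\theta$.
\end{itemize}
\end{Lemma}
\begin{proof}
{\it Step 1: an exponential clock.} Stop $\mu$ at $t$. On a product space carrying an independent Brownian motion $W'$, continue $\ell$ after $t$ by $\ell_{t+s}=\ell_t\exp(W'_s-s/2)$. Extend the filtration and the process $w=(\ell^*)^\theta$ accordingly. Put $a=\log(\ell^*/\ell_0)$, so that $dw=\theta w\,da$.

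Since $\ell_\infty=0$, optional stopping gives $\P(\sup_{\tau\ge s}\ell_\tau>\lambda|\Fc_s)=\ell_s/\lambda$ for $\lambda\ge\ell_s$. Hence $\E[a_\infty-a_s|\Fc_s]=\ell_s/\ell_s^*$, which equals $1$ on the support of $da$. Let $\phi=\int_0^\cdot\dot\phi\,da$, with $\dot\phi$ continuous, adapted and $\E\int_0^\infty|\dot\phi|\,da<\infty$. Fubini's theorem and optional projection give
\begin{equation}\label{clock}
\E\int_0^\infty\phi\,da=\E\int_0^\infty\dot\phi\,(a_\infty-a)\,da=\E\int_0^\infty\dot\phi\,da=\E\phi_\infty .
\end{equation}

{\it Step 2: a change of unknowns.} Put $\zeta=\mu^{(1)}$, $y_+=(w\mu-\zeta)/\theta$ and $y_-=(\zeta-\mu^{(2)}/w)/\theta$. By It\^o's formula, $dy_\pm=(\zeta\pm\theta y_\pm)\,da$ and $y_\pm(0)=0$. Define
\[
\nu=\tfrac14-\theta^2,\qquad g=\frac{y_+-y_-}{2\theta},\qquad u=\frac{y_++y_--g}2,\qquad e=u+\nu g,\qquad v=\zeta-e .
\]
Then
\begin{equation}\label{ode}
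dg=(u+\tfrac12g)\,da,\qquad du=(v+\tfrac12u)\,da,
\end{equation}
and
\begin{equation}\label{wm}
w\mu=\zeta+\theta^2g+\theta(u+\tfrac12g),\qquad \mu^{(2)}/w=\zeta+\theta^2g-\theta(u+\tfrac12g).
\end{equation}
The processes $g,u,v$ are bounded by $c\,e^{\theta a}\sup|\zeta|$, where $e^{\theta a}$ is the exponential. Also, $a_\infty$ is at most a constant plus a standard exponential variable independent of $\Fc_t$. As $2\theta<1$, all the quadratic expressions below are integrable.

Let $G$ act on the product space for each fixed path of $W'$. It commutes with multiplication by $w_\infty$. So $\ip{G\mu_t}{\mu_t^{(2)}}=\ip{G(w_\infty\mu_\infty)}{\mu_\infty^{(2)}/w_\infty}$, and \eqref{wm} yields
\[
\ip{G\mu_t}{\mu_t^{(2)}}-\ip{G\zeta_\infty}{\zeta_\infty}=\theta^2\big(\ip{G(2\zeta_\infty-e_\infty)}{g_\infty}-\ip{Gu_\infty}{u_\infty}\big).
\]
The absolute value of the right side is at most $\theta^2\|G\|\,\mathcal E$, where
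\[
\mathcal E=\frac1{2\nu}\|2\zeta_\infty-e_\infty\|^2+\frac\nu2\|g_\infty\|^2+\|u_\infty\|^2 .
\]

{\it Step 3: computation of $\mathcal E$.} Write $[\phi,\psi]=\E\int_0^\infty\phi\cdot\psi\,da$. Apply \eqref{clock} to $|g|^2$, $|u|^2$ and $g\cdot u$, using \eqref{ode}. This gives
\[
[g,u]=[u,v]=0,\qquad [g,v]=-[u,u],
\]
and
\[
\|g_\infty\|^2=[g,g],\qquad \|u_\infty\|^2=[u,u],\qquad \|e_\infty\|^2=[u,u]+\nu^2[g,g].
\]
Since $\zeta=v+u+\nu g$ is a martingale,
\[
\ip{\zeta_\infty}{e_\infty}=\E\int_0^\infty\zeta\cdot de=\big[v+u+\nu g,\ v+(\tfrac12+\nu)u+\tfrac\nu2g\big]=[v,v]+\tfrac{1-\nu}2[u,u]+\tfrac{\nu^2}2[g,g].
\]
Substituting, and using $\nu\le1/4$, we find
\[
\mathcal E=\frac2\nu\|\zeta_\infty\|^2-\frac2\nu[v,v]-\Big(\frac1{2\nu}-2\Big)[u,u]\le\frac2\nu\|\zeta_\infty\|^2 .
\]
This proves (i). It also bounds $\|g_\infty\|$ and $\|u_\infty\|$ by $c\|\zeta_\infty\|$. As $w_t\le w_\infty$, the first part of (ii) follows from \eqref{wm}. The second part follows from It\^o's formula for $|\mu|^2/w^2$, because $w$ is nondecreasing.
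\end{proof}

Let $\varpi$ be one of $w$, $1$, $1/w$. When barred coefficients are present, $w$ is $\F^0$-adapted, and so $\|\varpi_\tau\bar X_\tau\|\le\|\varpi_\tau X_\tau\|$. We estimate stochastic integrals by Lemma \ref{comm}(ii), and initial values and time integrals by \eqref{A1}. Gronwall's lemma then gives, for any solution of the homogeneous equation on $[s,t]$,
\begin{equation}\label{west}
\begin{gathered}
\sup_{s\le\tau\le t}\|\varpi_\tau X_\tau\|\le c\big(\|\varpi_sX_s\|+\|\varpi\alpha\|\big),\qquad \sup_\tau\|\varpi_\tau z_\tau[\phi]\|\le c\|\varpi\phi\|,\\
\|\varpi_t(X_t-\mu_t^\alpha)\|\le c\big(\|\varpi_sX_s\|+\sqrt{t-s}\,\|\varpi\alpha\|\big).
\end{gathered}
\end{equation}

\begin{Lemma}\label{extra}
Let $p>2$ and $\frac12-\frac1p<\theta<\frac12$. Let $U\ge0$ be $\Ic_T$-measurable and let $V\in L^p$. If $\|w_TU\|\le c\|w_TV\|$ for all $\theta$-weights $w$, then $\|U\|_{L^p}\le c'\|V\|_{L^p}$, where $c'$ depends only on $c,p,\theta$.
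\end{Lemma}
\begin{proof}
Put $\rho=2\theta p/(p-2)>1$ and $U_n=U\wedge n$, and take $\ell_t=\E[\eps+U_n^{p/\rho}|\Ic_t]$. Then $w_T^2\ge U_n^{p-2}$. The inequalities of H\"older and Doob give
\[
\E U_n^p\le c^2\,\E[w_T^2V^2]\le c^2\|V\|_{L^p}^2\big(\E(\ell_T^*)^\rho\big)^{1-2/p}\le c''\|V\|_{L^p}^2\big(\E(\eps+U_n^{p/\rho})^\rho\big)^{1-2/p}.
\]
Let $\eps\to0$, divide, and let $n\to\infty$.
\end{proof}

\section{Optimal control and backward stochastic Riccati equations in $L^p$}

\subsection{Coefficients adapted to both noises}

\begin{Proposition}\label{key}
Let $0<\theta<1/(2k)$, $s_0\in[0,T]$, $\xi\in L^2(\Fc_{s_0})$ and $r\in\Ac^2$. Let $\alpha$ minimize $\Bc_{s_0,T}(X,\alpha;X,\alpha)-2\ip r\alpha$, where $X$ solves the homogeneous equation with $X_{s_0}=\xi$. Then, for every $\theta$-weight $w$,
\[
\|w\alpha\|\le c\big(\|w_{s_0}\xi\|+\|wr\|\big).
\]
\end{Proposition}
\begin{proof}
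The condition on $\theta$ is equivalent to $4\theta^2\omega/(1-4\theta^2)<\kappa$. Choose $\omega'>\omega$, $\kappa'<\kappa$ and $\eps\in(0,1)$ with
\[
\frac{4\theta^2}{1-4\theta^2}\,\omega'\le(1-\eps)\kappa' .
\]
Let $[s,t]\subset[s_0,T]$ have length at most $h\le1$, where $h$ is so small that $J_{s,t}(\beta)\ge\kappa'\|\mu_t^\beta\|^2$ for all $\beta$. Put
\[
\varrho=\|w\alpha1_{[s,t]}\|,\qquad \eta=\|w_sX_s\|+\|wr\| .
\]
For $j=1,2$, let $X^j$ be the state on $[s,t]$ that starts from $0$ with control $w^j\alpha$.

Consider the variation equal to $0$ before $s$, to $w^2\alpha$ on $[s,t]$, and to $\beta=\alpha^{t,X^2_t}$ after $t$. By the optimality of $\beta$, the contribution of $[t,T]$ to the bilinear form is $\ip{\Pc_tX_t}{X^2_t}$. So the first order condition for $\alpha$ reads
\[
\Bc_{s,t}(X,\alpha;X^2,w^2\alpha)=\ip r{w^2\alpha1_{[s,t]}+\beta1_{(t,T]}} .
\]
By \eqref{loc} and \eqref{west}, $\|\beta/w_t\|\le c\|X_t^2/w_t\|\le c\varrho$. Since $w$ is nondecreasing, we obtain
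\begin{equation}\label{stat}
|\Bc_{s,t}(X,\alpha;X^2,w^2\alpha)|\le c\,\eta\varrho .
\end{equation}

We compare this expression with $J_{s,t}(w\alpha)=\Bc_{s,t}(X^1,w\alpha;X^1,w\alpha)$. The terms containing $N$ are identical and cancel. Let $\mu=\mu^\alpha$, extended by $0$ before $s$. By \eqref{west}, for $\tau\in[s,t]$,
\begin{gather*}
\|w_\tau X_\tau\|\le c(\eta+\varrho),\qquad \|X^1_\tau\|+\|X^2_\tau/w_\tau\|\le c\varrho,\\
\|w_t(X_t-\mu_t)\|\le c(\eta+\sqrt h\varrho),\qquad \|X_t^1-\mu_t^{(1)}\|+\|(X_t^2-\mu_t^{(2)})/w_t\|\le c\sqrt h\varrho .
\end{gather*}
Every other running term contains a state, and is therefore at most $c\sqrt h(\eta+\varrho)\varrho$. In the terminal terms we replace the states by the martingales, using $\ip{\Pc_t\xi_1}{\xi_2}=\ip{\Pc_t(w_t\xi_1)}{\xi_2/w_t}$. Together with \eqref{stat}, this gives
\[
J_{s,t}(w\alpha)\le\ip{\Pc_t\mu_t^{(1)}}{\mu_t^{(1)}}-\ip{\Pc_t\mu_t}{\mu_t^{(2)}}+c\sqrt h\varrho^2+c\,\eta\varrho .
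\]

Choose a deterministic symmetric matrix $H$ with $2\|\Pc_t-H\|\le\omega'$. By It\^o's isometry, $\ip{H\mu_t^{(1)}}{\mu_t^{(1)}}=\ip{H\mu_t}{\mu_t^{(2)}}$. Lemma \ref{comm}(i), with $G=\Pc_t-H$, therefore bounds the difference of the terminal terms by
\[
(1-\eps)\kappa'\|\mu^{(1)}_t\|^2\le(1-\eps)J_{s,t}(w\alpha).
\]
With \eqref{coer} we get $\eps\delta\varrho^2\le c\sqrt h\varrho^2+c\,\eta\varrho$, where $c$ does not depend on $h$. Fix $h$ small. Then $\varrho\le c\eta$, and $\|w_tX_t\|\le c\eta$ by \eqref{west}. Iterating over at most $T/h+1$ intervals proves the claim.
\end{proof}

\begin{Theorem}\label{thm1}
Assume {\rm(UC)}, in either class, and let $p$ satisfy \eqref{range}. For all data of order $p$ there is a unique optimal control $\alpha^*\in\Ac^p$, and
\[
\|\alpha^*\|_p+\|X^*\|_{\Sc^p}\le c\|\bd\|_p .
\]
\end{Theorem}
\begin{proof}
By \eqref{foc}, it suffices to show that $\Nc$ is an isomorphism of $\Ac^p$. This holds for $p=2$, and by duality we may assume $p>2$. Choose $\theta$ with $\frac12-\frac1p<\theta<\frac1{2k}$. Given $r\in\Ac^p$, let $\alpha=\Nc^{-1}r\in\Ac^2$ and $X=X^\alpha$. We must prove that $\|\alpha\|_p\le c\|r\|_p$.

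Proposition \ref{key} gives $\|w\alpha\|\le c\|wr\|$ for all $\theta$-weights. In class 1, or for a local problem, $\int|\alpha|^2dt$ is $\Ic_T$-measurable. The claim then follows from \eqref{A1} and Lemma \ref{extra}.

There remains a nonlocal problem in class 2, for which the weights are $\F^0$-adapted. Define an $\F^0$-progressive process $\psi\in\Hc^2$ by
\[
\ip\psi\phi=\Bc_{0,T}(X,\alpha;z[\phi],0)\qquad\text{for all $\F^0$-progressive }\phi\in\Hc^2 .
\]
By \eqref{west}, $|\ip\psi\phi|\le c\|w\alpha\|\,\|\phi/w\|$. Taking $\phi=w^2\psi$ and using \eqref{west} again, we get
\[
\|w\psi\|+\|w\bar X\|+\|w_T\bar X_T\|\le c\|wr\| .
\]
The processes on the left are $\F^0$-adapted, so \eqref{A1} and Lemma \ref{extra} give
\[
\|\psi\|_p+\|\bar X\|_p+\|\bar X_T\|_{L^p}\le c\|r\|_p .
\]
In particular, $X-x^\alpha=z[\bar X]$ has $\Sc^p$ norm at most $c\|r\|_p$.

For $\beta\in\Ac^2$ we have $X^\beta=x^\beta+z[\bar X^\beta]$, and hence
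\[
\ip r\beta=\Bc_{0,T}(X,\alpha;x^\beta,\beta)+\ip\psi{\bar X^\beta}.
\]
The first term on the right is $\ip{\Nc^\circ\alpha}\beta$ plus terms that pair $z[\bar X]$ or $\bar X$ with $x^\beta$, $\bar x^\beta$ or $\beta$. By H\"older's inequality, $|\ip{\Nc^\circ\alpha}\beta|\le c\|r\|_p\|\beta\|_{p'}$. Thus $\|\Nc^\circ\alpha\|_p\le c\|r\|_p$. By Lemma \ref{local}, the local case applies to $\Nc^\circ$, and it gives $\|\alpha\|_p\le c\|r\|_p$.
\end{proof}

\subsection{Coefficients adapted to the common noise}

Consider first a local problem with $\F^0$-adapted coefficients. Its Riccati equation is
\begin{equation}\label{ric}
\begin{aligned}
-d\Pi&=\big(Q+B\tr\Pi+\Pi B+D\tr\Pi D+D^0{}\tr\Pi D^0+D^0{}\tr Z+ZD^0-\Theta\tr\Gamma\Theta\big)dt-Z\,dW^0,\\
\Gamma&=N+F\tr\Pi F+F^0{}\tr\Pi F^0,\\
\Theta&=-\Gamma^{-1}\big(S+\Pi C+D\tr\Pi F+D^0{}\tr\Pi F^0+ZF^0\big)\tr,\qquad \Pi_T=P .
\end{aligned}
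\end{equation}
Put $B_\Theta=B+C\Theta$, $D_\Theta=D+F\Theta$ and $D^0_\Theta=D^0+F^0\Theta$. Let $\Phi_{s,t}$ be the fundamental matrix of the closed-loop equation $dx=B_\Theta x\,dt+D_\Theta x\,dW+D^0_\Theta x\,dW^0$.

We use the following result of Sun, Xiong and Yong \cite[Theorem 6.1, and Section 9 for several Brownian motions]{SXY}. For a uniformly convex local problem with bounded coefficients in a Brownian filtration, the Riccati equation has a solution with $\Pi$ bounded and continuous, square integrable martingale integrands, and $\Gamma$ uniformly positive. The matrix $\Pi$ represents the value, and the associated feedback generates the optimal control from every bounded initial state.

\begin{Lemma}\label{riclem}
For a local problem with $\F^0$-adapted coefficients satisfying {\rm(UC)}, equation \eqref{ric} has an $\F^0$-adapted solution with $\Pi$ bounded, $\Gamma$ uniformly positive and $Z,\Theta$ in {\rm bmo}. The operator $\Pc_t$ is multiplication by $\Pi_t$, and
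\begin{equation}\label{RH}
\E\Big[\sup_{s\le t\le T}|\Phi_{s,t}|^q\,\Big|\,\Fc_s\Big]\le c,\qquad 0\le s\le T,\quad 2<q<\frac{2k}{k-1}.
\end{equation}
\end{Lemma}
\begin{proof}
Apply the quoted result in the filtration of $(W,W^0)$. The path of $W$ up to $t$ is independent of $W^0$ and of the later increments of $W$, and it does not enter the problem on $[t,T]$. Conditioning on this path gives
\[
\E[1_A1_{A'}\,x\tr\Pi_tx]=\P(A')\,\E[1_A\,x\tr\Pi_tx],\qquad A\in\Fc_t^0,\quad A'\in\sigma(W_s,s\le t),\quad x\in\R^d .
\]
So $\Pi$ is $\F^0$-adapted. Its covariation with $W$ vanishes, and the equation reduces to \eqref{ric}.

Choose $\lambda$ with $\Pi+\lambda I\ge0$. The trace of $(\Pi+\lambda I)\Theta\tr\Gamma\Theta$ is nonnegative. Hence the bounded process $|\Pi+\lambda I|^2$, in Frobenius norm, has drift at least $|Z|^2-c(1+|Z|)$. It follows that $Z$ and $\Theta$ are in bmo.

It\^o's formula and \eqref{bmo} give, for every square integrable homogeneous pair,
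\begin{equation}\label{square}
\Bc_{s,T}(X,\alpha;X,\alpha)=\E[X_s\tr\Pi_sX_s]+\ip{\Gamma(\alpha-\Theta X)}{\alpha-\Theta X}.
\end{equation}
The quoted result and the bound $\|\alpha^{s,\xi}\|\le c\|\xi\|$ show that $\E[\int_s^T|\Theta_t\Phi_{s,t}|^2dt|\Fc_s]\le c$; adjoining the independent $\Gc$ does not affect this. So \eqref{square} gives $\Pc_s=\Pi_s$ and $\alpha^{s,\xi}=\Theta\Phi_{s,\cdot}\xi$ for all $\xi\in L^2(\Fc_s)$.

Proposition \ref{key} with $r=0$, together with Lemma \ref{extra}, gives $\|\alpha^{s,\xi}\|_q\le c\|\xi\|_{L^q}$. Therefore $\|\Phi_{s,\cdot}\xi\|_{\Sc^q}\le c\|\xi\|_{L^q}$. Taking $\xi=1_Ax$ with $A\in\Fc_s$ proves \eqref{RH}.
\end{proof}

The passage from a reverse H\"older inequality to linear equations follows the ideas of \cite{DT,Ja}.

\begin{Lemma}\label{lin}
In the setting of Lemma \ref{riclem}, the following hold.
\begin{itemize}
\item[(i)] Let $p>2k/(k+1)$ and $\Xi:=|L|+\int_0^T|f|\,dt\in L^p$. The equation
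\[
-dY=\big(B_\Theta\tr Y+D_\Theta\tr Z^1+D_\Theta^0{}\tr Z^0+f\big)dt-Z^1dW-Z^0dW^0,\qquad Y_T=L,
\]
has a unique solution in $\Sc^p\times\Hc^p\times\Hc^p$. Its norm is at most $c\|\Xi\|_{L^p}$.
\item[(ii)] Let $1<p<2k/(k-1)$, $\xi\in L^p(\Fc_0)$ and $b,\sigma,\sigma^0\in\Hc^p$. The solution of
\[
dx=(B_\Theta x+b)\,dt+(D_\Theta x+\sigma)\,dW+(D^0_\Theta x+\sigma^0)\,dW^0,\qquad x_0=\xi,
\]
satisfies $\|x\|_{\Sc^p}+\|\Theta x\|_p\le c\big(\|\xi\|_{L^p}+\|b\|_p+\|\sigma\|_p+\|\sigma^0\|_p\big)$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) Choose $q$ as in \eqref{RH} with $q'<p$, and set
\begin{equation}\label{Yrep}
Y_t=\E\Big[\Phi_{t,T}\tr L+\int_t^T\Phi_{t,s}\tr f_s\,ds\,\Big|\,\Fc_t\Big].
\end{equation}
The process $\Phi_{0,t}\tr Y_t+\int_0^t\Phi_{0,s}\tr f_s\,ds$ is a martingale, and $\Phi_{0,t}$ is invertible. Martingale representation and It\^o's formula show that $Y$ solves the equation for some pathwise square integrable $\mathbf Z=(Z^1,Z^0)$.

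By H\"older's inequality, $|Y_t|\le c\,\E[\Xi^{q'}|\Fc_t]^{1/q'}$. Doob's inequality then gives $\|Y\|_{\Sc^p}\le c\|\Xi\|_{L^p}$. It\^o's formula for $|Y|^2$ gives, for any stopping time $\tau$,
\[
\int_0^\tau|\mathbf Z|^2dt\le c\Big(\sup_t|Y_t|^2+\Xi^2+\int_0^T|\Theta|^2|Y|^2dt+\Big|\int_0^\tau Y\cdot(Z^1dW+Z^0dW^0)\Big|\Big).
\]
We localize, take moments of order $p/2$, and use \eqref{bmo} and the Burkholder--Davis--Gundy inequality. This gives $\|\mathbf Z\|_p\le c\|\Xi\|_{L^p}$.

For any solution with $Y\in\Sc^p$, the process $\Phi_{0,t}\tr Y_t+\int_0^t\Phi_{0,s}\tr f_s\,ds$ is a local martingale dominated by an integrable variable. So \eqref{Yrep} holds, which proves uniqueness.

(ii) The solution exists and is pathwise unique, since the coefficients are pathwise square integrable. Let $\tau_n=\inf\{t:\int_0^t|\Theta x|^2ds\ge n\}\wedge T$. Then $x$ stopped at $\tau_n$ is in $\Sc^p$. Let $\phi\in\Hc^{p'}$ vanish after $\tau_n$. Apply (i) with exponent $p'$, $L=0$ and $f=\Theta\tr\phi$, which is allowed by \eqref{bmo}. Then $Y_{\tau_n}=0$, and It\^o's formula gives
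\[
\ip\phi{\Theta x}=\E\Big[Y_0\cdot\xi+\int_0^{\tau_n}\big(Y\cdot b+Z^1\cdot\sigma+Z^0\cdot\sigma^0\big)dt\Big].
\]
By duality, $\|\Theta x1_{[0,\tau_n]}\|_p$ satisfies the stated bound. Let $n\to\infty$. The bound for $x$ follows by viewing $\Theta x$ as a control.
\end{proof}

We now turn to the common noise case, under (UC). Write $B_+=B+\bar B$, and define $D_+,D^0_+,Q_+,P_+$ in the same way. We solve the four backward equations in turn.

\medskip\noindent{\bf (i) The equation for $K$.} In class 2, apply Lemma \ref{riclem} to the local problem of Lemma \ref{local}. Denote the resulting objects by $K,Z^K,\Gamma^K,\Theta^K$, and the constant \eqref{defk} of that problem by $k_K$. In class 1, do the same with $(C,F,F^0,N)$ replaced by $(0,0,0,I)$. Then \eqref{ric} is linear, $\Theta^K=0$ and $k_K=1$.

The fluctuation $\hat X$ solves the local homogeneous equation with control $\hat\alpha$ and an additional term $\Sigma\,dW$, where $\Sigma=\gamma+D_+\bar X+F\bar\alpha$. The mean solves
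\[
d\bar X=(b^0+B_+\bar X+C\bar\alpha)\,dt+(\gamma^0+D^0_+\bar X+F^0\bar\alpha)\,dW^0 .
\]
Put $\rho^K=\hat\alpha-\Theta^K\hat X$, and apply It\^o's formula to $\hat X\tr K\hat X$. The cross terms with $\Sigma$ have zero expectation, because $\hat X$ and $\hat\alpha$ are centered given $\Fc^0_T$. For $p=2$ we obtain
\begin{equation}\label{split}
\begin{aligned}
J(\alpha)={}&\E[\hat\xi_0\tr K_0\hat\xi_0]+\ip{\Gamma^K\rho^K}{\rho^K}\\
&+\E\Big[\int_0^T\big(\Sigma\tr K\Sigma+\bar X\tr Q_+\bar X+\bar\alpha\tr N\bar\alpha+M\tr\bar X\big)dt+\bar X_T\tr P_+\bar X_T+L\tr\bar X_T\Big].
\end{aligned}
\end{equation}
We also record a consequence of Lemma \ref{lin}(ii), valid for $p<2k_K/(k_K-1)$. Given data of order $p$ and $\bar\alpha\in\Hc^p$, each conditionally centered $\rho^K\in\Ac^p$ arises from exactly one conditionally centered $\hat\alpha\in\Ac^p$. Indeed, the closed-loop solution $\hat X$ is centered, because its conditional mean solves a homogeneous linear equation started from $0$.

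\medskip\noindent{\bf (ii) The equation for $\Lambda$.} For zero data, the last line of \eqref{split} is the cost of a local problem in the filtration $\F^0$. Its coefficients $(B,C,D^0,F^0,Q,S,N,P)$ are
\[
\big(B_+,\ C,\ D^0_+,\ F^0,\ Q_++D_+\tr KD_+,\ D_+\tr KF,\ N+F\tr KF,\ P_+\big).
\]
Given $\bar\alpha$, choose $\hat\alpha$ with $\rho^K=0$. Then this cost equals $J_{0,T}(\bar\alpha+\hat\alpha)\ge\delta\|\bar\alpha\|^2$. So Lemma \ref{riclem} applies. Denote the resulting objects by $\Lambda,Z^\Lambda,\Gamma,\Theta$, and the constant of this problem by $k_\Lambda$.

\medskip\noindent{\bf (iii) The equation for $Y$.} It reads
\begin{equation}\label{Y}
-dY=\big((B_++C\Theta)\tr Y+(D^0_++F^0\Theta)\tr Z^Y+f\big)dt-Z^YdW^0,\qquad Y_T=L,
\end{equation}
where
\[
f=M+2\Lambda b^0+2Z^\Lambda\gamma^0+2(D_++F\Theta)\tr K\gamma+2(D_+^0+F^0\Theta)\tr\Lambda\gamma^0 .
\]
By \eqref{bmo}, $\|\int|f|\,dt\|_{L^p}\le c\|\bd\|_p$. So Lemma \ref{lin}(i) solves \eqref{Y} uniquely for $p>2k_\Lambda/(k_\Lambda+1)$. The process
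\[
\varphi=-\Gamma^{-1}\big(F\tr K\gamma+F^0{}\tr\Lambda\gamma^0+\tfrac12C\tr Y+\tfrac12F^0{}\tr Z^Y\big)
\]
then satisfies $\|\varphi\|_p\le c\|\bd\|_p$.

\medskip\noindent{\bf (iv) The process $\chi$ and the control.} For $p\ge2$, put
\[
\chi_t=\E\Big[\int_t^T\big(Y\cdot b^0+Z^Y\!\cdot\gamma^0+\gamma\tr K\gamma+\gamma^0{}\tr\Lambda\gamma^0-\varphi\tr\Gamma\varphi\big)ds\,\Big|\,\Fc^0_t\Big].
\]
This process is of class (D), and by Doob's inequality it lies in $\Sc^{p/2}$ if $p>2$. The equations for $K,\Lambda,Y,\chi$ are those of \cite[Sections 3.1 and 3.2]{Ph}.

Put $\rho^\Lambda=\bar\alpha-\Theta\bar X-\varphi$, and apply It\^o's formula to $\bar X\tr\Lambda\bar X+Y\cdot\bar X$. The stochastic integrals are martingales by \eqref{bmo}. For $p=2$, \eqref{split} becomes
\begin{equation}\label{value}
\begin{gathered}
J(\alpha)=V_0+\ip{\Gamma^K\rho^K}{\rho^K}+\ip{\Gamma\rho^\Lambda}{\rho^\Lambda},\\
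V_0:=\E[\hat\xi_0\tr K_0\hat\xi_0]+\bar\xi_0\tr\Lambda_0\bar\xi_0+Y_0\cdot\bar\xi_0+\chi_0 .
\end{gathered}
\end{equation}
Let $\rho_0^K(\beta)$ and $\rho^\Lambda_0(\beta)$ be the residuals of a control $\beta$ for zero data. Differentiating \eqref{value} gives
\begin{equation}\label{grad}
\ip{\Nc\alpha-r}\beta=\ip{\Gamma^K\rho^K}{\rho_0^K(\beta)}+\ip{\Gamma\rho^\Lambda}{\rho_0^\Lambda(\beta)} .
\end{equation}

Now let $p$ satisfy \eqref{range} with $k$ replaced by $\max(k_K,k_\Lambda)$. By \eqref{bmo} and step (iii), both sides of \eqref{grad} are continuous in the data of order $p$, in $\alpha\in\Ac^p$ and in $\beta\in\Ac^{p'}$. So \eqref{grad} extends to these spaces by density.

By Lemma \ref{lin}(ii) and step (i), there is exactly one $\alpha^*\in\Ac^p$ with $\rho^\Lambda=0$ and $\rho^K=0$. It is optimal by \eqref{grad} and \eqref{foc}. Conversely, the same two results at exponent $p'$ show that $\rho_0^\Lambda(\beta)$ and $\rho^K_0(\beta)$ can be prescribed freely among the $\F^0$-progressive and the conditionally centered elements of $\Ac^{p'}$, respectively. So \eqref{grad} forces $\rho^\Lambda=0$ and $\rho^K=0$ for every optimal control in $\Ac^p$.

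These four steps prove the following extension of Pham's theorem.

\begin{Theorem}\label{thm2}
Consider the common noise case, in either class, and assume {\rm(UC)}. The Riccati equations for $K$ and $\Lambda$ have bounded solutions, with $Z^K,Z^\Lambda$ in {\rm bmo} and $\Gamma^K,\Gamma$ uniformly positive. Let the data be of order $p$.
\begin{itemize}
\item[(i)] If $p>2k_\Lambda/(k_\Lambda+1)$, equation \eqref{Y} has a unique solution in $\Sc^p\times\Hc^p$, of norm at most $c\|\bd\|_p$. The process $\chi$ is of class {\rm(D)} if $p=2$, and lies in $\Sc^{p/2}$ if $p>2$.
\item[(ii)] If $p$ satisfies \eqref{range} with $\max(k_K,k_\Lambda)$ in place of $k$, the feedback
\[
\alpha_t^*=\Theta_t^K(X_t^*-\bar X^*_t)+\Theta_t\bar X_t^*+\varphi_t
\]
defines the unique optimal control in $\Ac^p$, and $\|\alpha^*\|_p+\|X^*\|_{\Sc^p}\le c\|\bd\|_p$. For $p\ge2$ the minimal cost is $V_0$, given by \eqref{value}.
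\end{itemize}
\end{Theorem}

\begin{Remark}
By \eqref{square}, $K$ and $\Lambda$ are the only such solutions whose feedbacks generate square integrable controls. If $F^0=0$, both gains are bounded, \eqref{RH} holds for all $q$, and the theorem holds for all $p\in(1,\infty)$. This covers the three applications in \cite{Ph}, when their coefficients are bounded.

At $p=2$, class (D) cannot be replaced by the condition $\chi\in\Sc^1$ stated in \cite{Ph}. Take $P=N=1$, all other coefficients zero, and $\gamma$ as the only nonzero datum. Then $\chi$ can be any nonnegative $\F^0$-martingale on $[0,T/2]$.
\end{Remark}

\section{Applications}

\subsection{Quadratic hedging with intermittent trading}

An agent can trade only during a deterministic set of times, and her terminal penalty is random:
\begin{equation}\label{ex}
dX_t=F^0_t\alpha_t\,dW_t^0,\qquad \Cc(\alpha)=\int_0^T\alpha_t^2\,dt+PX_T^2+LX_T .
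\end{equation}
This model satisfies (H1) and (H2)(i) when $P\ge0$. It shows that our exponents cannot be improved, even in the original setting of \cite{Ph}.

\begin{Theorem}\label{thm3}
For every $k>1$ there are a deterministic $F^0$ with values in $\{0,1\}$ and an $\Fc_T^0$-measurable $P$ with values in $\{0,k^2-1\}$ such that, in either class, the constant \eqref{defk} of problem \eqref{ex} is $k$, $k_K\le k_\Lambda=k$, and the following hold.
\begin{itemize}
\item[(i)] Let $p\ge2k/(k-1)$. For $L=0$ and a constant $\xi_0$, the minimizer satisfies $\alpha^*\notin\Hc^p$ and $X^*_T\notin L^p$.
\item[(ii)] Let $1<p\le2k/(k+1)$ and $\xi_0=0$. For some $L\in L^p(\Fc^0_T)$, existence or uniqueness of a solution of \eqref{Y} in $\Sc^p\times\Hc^p$ fails. For some $L\in L^p(\Fc_T^0)$, existence or uniqueness of an optimal control in $\Ac^p$ fails.
\end{itemize}
\end{Theorem}
\begin{proof}
Put $\eps=1-1/k$ and fix an integer $n_0>1/(k-1)$. We build a discrete martingale $(X^*,R)$ started from $(n_0,kn_0)$. From the point $(n,kn)$ it makes two moves.
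\begin{itemize}
\item First, $X^*$ moves to $n+1$ with probability $a_n=\eps n/(\eps n+1)$. Otherwise it moves to $n/k$, and the process stops.
\item Next, if the process has not stopped, $R$ moves to $k(n+1)$ with probability $b_n=1-1/(\eps(n+1))$. Otherwise it moves to $n+1$, and the process stops.
\end{itemize}
Both moves have mean zero. Since $a_nb_n=1-2/(\eps n)+O(n^{-2})$, the process stops almost surely, and the probability of stopping at stage $n$ is of order $n^{-1-2/\eps}$. On that event both coordinates are of order $n$. So the martingale is bounded in $L^2$, and its terminal value satisfies
\begin{equation}\label{tail}
X_T^*\in L^p\iff p<2/\eps=2k/(k-1).
\end{equation}
At the stopping point, $R/X^*$ equals $k^2$ or $1$. Define $P=R_T/X_T^*-1$.

Choose times $0=t_0<t_1<\cdots\uparrow T$, and decide the $j$-th move by the increment $W^0_{t_j}-W^0_{t_{j-1}}$. Let $F^0=1$ on the intervals of odd index and $F^0=0$ on the others. Interpolate $X^*$ and $R$ as $\F^0$-martingales. Then
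\[
dX^*=\alpha^*dW^0,\quad F^0\alpha^*=\alpha^*,\qquad dR=\sigma\,dW^0,\quad F^0\sigma=0 .
\]
For every $\F$-progressive $\beta\in\Hc^2$, the identity $PX_T^*=R_T-X^*_T$ gives
\[
\ip{\alpha^*}\beta+\E\Big[PX_T^*\int_0^TF^0\beta\,dW^0\Big]=\ip{\alpha^*}\beta+\ip{\sigma-\alpha^*}{F^0\beta}=0 .
\]
Thus $\alpha^*$ is optimal for $\xi_0=n_0$ and $L=0$, in both classes. Assertion (i) follows from \eqref{tail}.

The zero control shows that $0\le\Pc_t\le k^2-1$, so $\omega\le k^2-1$. Also $J_{s,t}(\alpha)\ge\|\alpha\|^2\ge\|\mu^\alpha_t\|^2$, so $\kappa\ge1$. The constant \eqref{defk} is therefore at most $k$, and the same holds for $k_K$ and $k_\Lambda$. By (i) and Theorem \ref{thm1}, the constant \eqref{defk} and $k_\Lambda$ equal $k$.

For (ii), note that $X_T^*\notin L^{p'}$. Suppose that \eqref{Y} has a unique solution for every $L\in L^p(\Fc_T^0)$. By \eqref{bmo} and the closed graph theorem, $|Y_0|\le c\|L\|_{L^p}$. For bounded $L$ this solution is the square integrable one, and \eqref{Yrep} gives $Y_0=\E[X_T^*L]/n_0$. Hence $X_T^*\in L^{p'}$, a contradiction.

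Suppose finally that every such $L$ has a unique optimal control $\alpha^L\in\Ac^p$, with state $X^L$. The closed graph theorem gives $\|X_T^L\|_{L^p}\le c\|L\|_{L^p}$. For bounded $L$, $\alpha^L$ is the minimizer in $\Ac^2$. Test its first order condition with $\alpha^*$, test that of $\alpha^*$ with $\alpha^L$, and subtract. This gives
\[
\E[L(X_T^*-n_0)]=2n_0\,\E[PX_T^L].
\]
Again $X_T^*\in L^{p'}$, a contradiction.
\end{proof}

As $k\to\infty$, the interval \eqref{range} shrinks to $\{2\}$. So $p=2$ is the only exponent that works for all problems satisfying (H1)--(H2).

\subsection{Variance of the realized cost}

For data of order $4$, Theorem \ref{thm1} shows that the realized optimal cost $\Cc(\alpha^*)$ has finite variance whenever $k<2$, that is, whenever
\[
\omega<3\kappa .
\]
The constant $3$ is optimal. In Theorem \ref{thm3} with $k=2$, the data are constant and $\Cc(\alpha^*)\ge\int_0^T|\alpha^*|^2dt\notin L^2$.

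In two standard situations, $k$ is easy to bound.

\medskip\noindent{\it Regular weights.} Suppose that $S=0$, that $Q,\bar Q,P,\bar P\ge0$, that $N\ge\delta I$, and that $F\tr F+F^0{}\tr F^0\le\sigma^2I$ for a constant $\sigma$. Let $\lambda\|\xi\|^2$ bound the homogeneous cost of the zero control from every $(s,\xi)$. Then $0\le\Pc_t\le\lambda$ and $\kappa\ge\delta/\sigma^2$, so
\[
k^2\le1+\lambda\sigma^2/\delta .
\]

\noindent{\it Portfolio problems.} Suppose that (UC) holds, that $N=0$, and that $0<\lambda_-\le\Pc_t\le\lambda_+$ for all $t$. For $t-s\le h$, the estimates \eqref{west} and \eqref{coer} give
\[
J_{s,t}(\alpha)\ge\lambda_-\|\mu_t^\alpha\|^2-c\sqrt h\,\|\alpha\|^2\ge\lambda_-\|\mu_t^\alpha\|^2-c\sqrt h\,J_{s,t}(\alpha)/\delta .
\]
Hence $\kappa\ge\lambda_-$ and $k^2\le\lambda_+/\lambda_-$. For bounded data, the optimal wealth then has moments of every order
\[
p<\frac{2\sqrt{\lambda_+}}{\sqrt{\lambda_+}-\sqrt{\lambda_-}} ,
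\]
and the realized cost has finite variance when $\lambda_+<4\lambda_-$.

\begin{thebibliography}{99}\small
\bibitem{As} K. Astala, Area distortion of quasiconformal mappings, \emph{Acta Math.} 173 (1994), 37--60.
\bibitem{BO} R. Ba\~nuelos and A. Os\k ekowski, On Astala's theorem for martingales and Fourier multipliers, arXiv:1306.3659.
\bibitem{Bu} D. L. Burkholder, Boundary value problems and sharp inequalities for martingale transforms, \emph{Ann. Probab.} 12 (1984), 647--702.
\bibitem{CL} Y. Chen and P. Luo, Non-homogeneous stochastic linear-quadratic optimal control problems with multi-dimensional state and regime switching, arXiv:2404.00382.
\bibitem{CR} R. Coifman and R. Rochberg, Another characterization of BMO, \emph{Proc. Amer. Math. Soc.} 79 (1980), 249--254.
\bibitem{DT} F. Delbaen and S. Tang, Harmonic analysis of stochastic equations and backward stochastic differential equations, \emph{Probab. Theory Related Fields} 146 (2010), 291--336.
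\bibitem{Fa} D. Faraco, Milton's conjecture on the regularity of solutions to isotropic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 889--909.
\bibitem{HFG} O. Hounkpe, D. Firoozi and S. Gao, A decomposition method for LQ conditional McKean--Vlasov control problems with random coefficients, arXiv:2604.12114.
\bibitem{HSX} Y. Hu, X. Shi and Z. Q. Xu, Non-homogeneous stochastic LQ control with regime switching and random coefficients, arXiv:2201.01433.
\bibitem{Ja} J. Jackson, The reverse H\"older inequality for matrix-valued stochastic exponentials and applications to quadratic BSDE systems, arXiv:2202.13886.
\bibitem{JZ} J. Jackson and G. \v Zitkovi\'c, Existence and uniqueness for non-Markovian triangular quadratic BSDEs, arXiv:2101.12302.
\bibitem{MWZZ} J. Ma, Z. Wu, D. Zhang and J. Zhang, On well-posedness of forward-backward SDEs: a unified approach, arXiv:1110.4658.
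\bibitem{MWY} H. Mei, Q. Wei and J. Yong, Linear-quadratic optimal control problem for mean-field stochastic differential equations with a type of random coefficients, arXiv:2308.00335.
\bibitem{MY} Q. Meng and S. Yang, $L^p$ estimations of fully coupled FBSDEs, arXiv:2110.10910.
\bibitem{Ph} H. Pham, Linear quadratic optimal control of conditional McKean--Vlasov equation with random coefficients and applications, \emph{Probab. Uncertain. Quant. Risk} 1 (2016), article 7.
\bibitem{RF} J. L. Rubio de Francia, Factorization theory and $A_p$ weights, \emph{Amer. J. Math.} 106 (1984), 533--547.
\bibitem{SXY} J. Sun, J. Xiong and J. Yong, Indefinite stochastic linear-quadratic optimal control problems with random coefficients: closed-loop representation of open-loop optimal controls, \emph{Ann. Appl. Probab.} 31 (2021), 460--499.
\bibitem{Ta} S. Tang, General linear quadratic optimal stochastic control problems with random coefficients: linear stochastic Hamilton systems and backward stochastic Riccati equations, \emph{SIAM J. Control Optim.} 42 (2003), 53--75.
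\bibitem{WY} Q. Wei and J. Yong, Mean-field stochastic linear-quadratic control problems with random coefficients: an operator-theoretic Lyapunov--Riccati framework, arXiv:2612.20399.
\bibitem{XX} J. Xiong and W. Xu, Mean-field stochastic linear quadratic control problem with random coefficients, arXiv:2406.04621.
\bibitem{Yo} J. Yong, $L^p$-theory of forward-backward stochastic differential equations, \emph{Banach Center Publ.} 122 (2020), 255--286.
\end{thebibliography}

\end{document}
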